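\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cD}{\mathcal{D}}

\title{Sequence Reconstruction Problem for Deletion Channels: A Short Proof of the Asymptotic Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(n,\ell,t)$ be the largest intersection of two $t$-deletion balls whose centers are binary words of length $n$ at Levenshtein distance at least $\ell$. Pham, Goyal, and Kiah proved that $N(n,\ell,t)=\binom{2\ell}{\ell}n^{t-\ell}/(t-\ell)!-O(n^{t-\ell-1})$. We give a short, self-contained proof that uses no recurrence. For the upper bound, we repeatedly delete the first mismatch of the two centers, and so cover the intersection by $\binom{2\ell}{\ell}$ balls of radius $t-\ell$. For the lower bound, we use the words $(01)^{3\ell}$ and $(001)^{2\ell}$, whose distance is certified by counting ones.
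\end{abstract}

\section{Introduction}

How many distinct noisy copies of a codeword must a receiver see before the codeword is determined? This is Levenshtein's \emph{sequence reconstruction problem} \cite{Lev01}, and it arises in storage systems that return many reads of the same data. The answer is one more than the largest intersection of two error balls centered at distinct codewords.

We consider an $(\ell-1)$-deletion-correcting code and a channel that deletes $t\ge\ell$ bits. The worst-case intersection was found for $\ell=1$ by Levenshtein \cite{Lev01} and for $\ell=2$ by Gabrys and Yaakobi \cite{GY}. Pham, Goyal, and Kiah \cite{PGK} then determined its asymptotics for all $\ell$ and $t$. Their upper bound is a nested induction on four parameters. Their lower bound rests on the words $(10)^{2\ell-1}$ and $(0110)^{\ell-1}01$, which they analyze by counting runs. Parts of this theorem have other proofs.
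\begin{itemize}
\item Alon, Bourla, Graham, He, and Kravitz \cite{ABGHK} independently settled the case $t=\ell$. They reach the upper bound through common supersequences, and they analyze the same pair of words by solving two recurrences. Lin \cite{Lin} extended the supersequence approach to $t>\ell$.
\item Sun and Ge \cite[Theorem~1.1]{SG} proved the upper bound $\binom{2\ell}{\ell}\binom{n-\ell}{t-\ell}$ over every alphabet. Theirs is the simplest earlier proof of the upper bound that we know. It is a single induction over pairs of words of unequal lengths, with one counting recurrence for equal first symbols and another for different ones. For an extremal pair, they rely on \cite{PGK,ABGHK}.
\end{itemize}

In this note, we simplify both halves of the proof. For the upper bound, we cover the common subsequences instead of counting them. One explicit procedure, which does not depend on $t$, produces $\binom{2\ell}{\ell}$ words that together contain every common subsequence. No auxiliary bound for words of unequal lengths is needed. For the lower bound, we choose a pair of words whose weights differ by $\ell$. This removes both the analysis of runs and the need to show that a common suffix preserves the distance. In each half, the factor $\binom{2\ell}{\ell}$ simply counts the $\ell$-subsets of $\{1,\dots,2\ell\}$.

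Several ingredients are borrowed. Skipping a common prefix and branching at a mismatch is standard in algorithms for longest common subsequences \cite{Myers}, and it also drives the inductions in \cite{PGK,ABGHK,SG}. A greedy splitting like the one in our Lemma~\ref{lem:mismatch} appears in the decoder of \cite[Section~V]{PGK}. The plan of appending a long tail to a short extremal pair is also from \cite{PGK}. To our knowledge, the covering in Theorem~\ref{thm:upper} and the pair in Section~\ref{sec:lower} are new.

\section{Preliminaries}

Put $\Sigma=\{0,1\}$ and $[m]=\{1,\dots,m\}$. We write $z\preceq x$ if $z$ is a subsequence of $x$, and $x^k$ for $k$ consecutive copies of $x$. The \emph{$t$-deletion ball} of $x\in\Sigma^n$ is
\[
\cD_t(x)=\{z\in\Sigma^{n-t}: z\preceq x\}.
\]
The \emph{Levenshtein distance} $d_L(x,y)$ of $x,y\in\Sigma^n$ is the least $d$ for which $\cD_d(x)$ meets $\cD_d(y)$. Thus $d_L(x,y)\ge\ell$ exactly when no common subsequence of $x$ and $y$ is longer than $n-\ell$. For $0\le\ell\le t<n$, we study
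\[
N(n,\ell,t)=\max_{\substack{x,y\in\Sigma^n\\ d_L(x,y)\ge\ell}}|\cD_t(x)\cap\cD_t(y)|.
\]

Let $D(m,s)$ be the largest size of $\cD_s(x)$ over $x\in\Sigma^m$. Its exact value is known \cite{Calabi}, but the following classical estimate is enough for us.

\begin{lemma}\label{lem:ball}
If $0\le s\le m$, then $\binom{m-s}{s}\le D(m,s)\le\binom{m}{s}$.
\end{lemma}

\begin{proof}
There are $\binom ms$ ways to choose the deleted positions, which gives the upper bound. For each $s$-subset $S$ of $[m-s]$, define a word $f_1\cdots f_{m-s}$ by setting $f_0=1$ and letting $f_i=f_{i-1}$ exactly when $i\in S$. These words are distinct. Inserting the opposite bit in front of each $f_i$ with $i\in S$ turns every one of them into the word $0101\cdots$ of length $m$.
\end{proof}

\subsection{Our Contributions}

We give a new proof of the following result.

\begin{theorem}[Main Theorem, {\cite[Theorem~3]{PGK}}]\label{thm:main}
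Fix $0\le\ell\le t$. For $n>t$,
\[
N(n,\ell,t)=\frac{\binom{2\ell}{\ell}}{(t-\ell)!}\,n^{t-\ell}-O(n^{t-\ell-1}),
\]
where the subtracted term is nonnegative for every $n>t$.
\end{theorem}

We deduce it from two statements, proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, that compare $N(n,\ell,t)$ with the size of a single ball.

\begin{theorem}[Upper Bound]\label{thm:upper}
Let $0\le\ell\le t<n$, and let $x,y\in\Sigma^n$ satisfy $d_L(x,y)\ge\ell$. There are words $c_J\in\Sigma^{n-\ell}$, one for each $\ell$-subset $J$ of $[2\ell]$, such that every common subsequence of $x$ and $y$ is a subsequence of some $c_J$. Consequently,
\begin{equation}\label{eq:upper}
N(n,\ell,t)\le\binom{2\ell}{\ell}D(n-\ell,t-\ell).
\end{equation}
\end{theorem}

\begin{proposition}[Lower Bound]\label{prop:lower}
If $0\le\ell\le t<n$ and $n\ge t+5\ell$, then
\begin{equation}\label{eq:lower}
N(n,\ell,t)\ge\binom{2\ell}{\ell}D(n-6\ell,t-\ell).
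\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=t-\ell$. By \eqref{eq:upper}, \eqref{eq:lower}, and Lemma~\ref{lem:ball},
\[
\binom{n-t-5\ell}{s}\le\frac{N(n,\ell,t)}{\binom{2\ell}{\ell}}\le\binom{n-\ell}{s}\le\frac{n^s}{s!}.
\]
The last two inequalities hold for all $n>t$, and the first holds once $n\ge t+5\ell$. The left side is a polynomial in $n$ with leading term $n^s/s!$, so the theorem follows.
\end{proof}

When $t=\ell$, the two bounds coincide.

\begin{corollary}\label{cor:exact}
If $\ell\ge1$ and $n\ge6\ell$, then $N(n,\ell,\ell)=\binom{2\ell}{\ell}$.
\end{corollary}

Remark~\ref{rem:short}, which the main theorem does not need, extends this to the range $n\ge4\ell-2$ obtained in \cite{PGK}.

\section{Upper Bound}\label{sec:upper}

We first observe that a common subsequence never needs both bits of the first mismatch.

\begin{lemma}\label{lem:mismatch}
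If $z\preceq u0v$ and $z\preceq u1w$, then $z\preceq uv$ or $z\preceq uw$.
\end{lemma}

\begin{proof}
Write $z=z'z''$, where $z'$ is the longest prefix of $z$ with $z'\preceq u$. No embedding of $z$ places more than $|z'|$ bits inside $u$, so $z''\preceq0v$ and $z''\preceq1w$. If $z''$ begins with $0$, then $z''\preceq w$ and $z\preceq uw$. Otherwise $z''\preceq v$ and $z\preceq uv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $\ell=0$, take $c_\varnothing=x$. For $\ell\ge1$ and an $\ell$-subset $J$ of $[2\ell]$, start from the pair $(x,y)$ and proceed as follows.
\begin{quote}
At step $i=1,2,\dots$, find the first position where the two current words differ. Delete the bit in that position from the first word if $i\in J$, and from the second word otherwise. Stop as soon as one word has length $n-\ell$, and call that word $c_J$.
\end{quote}
A mismatch exists at every step, since otherwise the shorter current word would be a common subsequence of $x$ and $y$ longer than $n-\ell$.

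Now let $z$ be a common subsequence of $x$ and $y$. By Lemma~\ref{lem:mismatch}, at each step we can choose which word to shorten so that $z$ remains a subsequence of both. When we stop, one word has been chosen $\ell$ times and the other fewer than $\ell$ times. Assign the unused step numbers in $[2\ell]$ to the latter word. The numbers belonging to the first word then form an $\ell$-subset $J$ that prescribes exactly our choices, and so $z\preceq c_J$.

In particular, $\cD_t(x)\cap\cD_t(y)\subseteq\bigcup_J\cD_{t-\ell}(c_J)$, which gives \eqref{eq:upper}.
\end{proof}

\begin{example}
Let $x=0001$, $y=1000$, and $\ell=1$. Then $c_{\{1\}}=001$ and $c_{\{2\}}=000$. The only longest common subsequence is $000$, and it does not contain the common subsequence $1$. That word is covered by $001$, which is not a subsequence of $y$.

So it matters that the $c_J$ need not be common subsequences. The decomposition in \cite[Section~3]{SG} uses only common subsequences as centers, and it involves balls of every radius up to $t-\ell$.
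\end{example}

\begin{remark}
The proof works over any alphabet, with $0$ and $1$ in Lemma~\ref{lem:mismatch} replaced by any two distinct symbols. Hence it also gives \cite[Theorem~1.1]{SG}. If $y$ has length $n+k$ and no common subsequence is longer than $n-\ell$, the same procedure runs with the $\ell$-subsets of $[2\ell+k]$. It yields $\binom{2\ell+k}{\ell}$ covering words of length $n-\ell$, which gives \cite[Theorem~4]{PGK}.
\end{remark}

\section{Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose $Z\in\Sigma^{n-6\ell}$ with $|\cD_{t-\ell}(Z)|=D(n-6\ell,t-\ell)$, and put
\[
X=(01)^{3\ell}Z,\qquad Y=(001)^{2\ell}Z.
\]
Both words have length $n$, and $X$ has $\ell$ more ones than $Y$. At least $\ell$ bits must therefore be deleted from $X$ to reach a subsequence of $Y$, so $d_L(X,Y)\ge\ell$.

For an $\ell$-subset $J$ of $[2\ell]$, let $e_J$ be the concatenation of $2\ell$ blocks, where block $i$ is $01$ if $i\in J$ and $001$ otherwise. These words have length $5\ell$. They are distinct, because cutting after each $1$ recovers the blocks. Expanding each block $01$ to $001$ gives $(001)^{2\ell}$. Expanding instead each block $001$ to $0101$ gives $(01)^{3\ell}$.

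Hence the words $e_Jf$ with $f\in\cD_{t-\ell}(Z)$ are distinct common subsequences of $X$ and $Y$ of length $n-t$. Their number is the right side of \eqref{eq:lower}.
\end{proof}

This completes the proof of the main theorem.

\begin{remark}\label{rem:short}
A similar argument handles the shorter pair of \cite{PGK,ABGHK}. Let $\ell\ge1$ and $n\ge4\ell-2$. That pair $A,B$ is given by
\[
0A1=(01)^{2\ell},\qquad 0B1=(0011)^{\ell}.
\]
Choose $Z\in\Sigma^{n-4\ell+2}$ and a bit $b$ so that $Zb=1010\cdots$.

In place of ones, count \emph{repeats}, that is, pairs of equal adjacent bits. The word $0AZb$ has none, the word $0BZb$ has $2\ell$, and deleting an interior bit changes the count by exactly one. If $z\in\cD_d(AZ)\cap\cD_d(BZ)$, then $0zb$ has at most $d$ and at least $2\ell-d$ repeats. Thus $d_L(AZ,BZ)\ge\ell$.

Next, shorten any $\ell$ of the $2\ell$ runs of $0B1$ to a single bit. This gives $\binom{2\ell}{\ell}$ distinct words $0e1$ with $e\in\cD_\ell(B)$. Inserting the opposite bit into the middle of each of the other $\ell$ runs gives $0A1$, so $e\in\cD_\ell(A)$ as well. Therefore, for $0\le t-\ell\le|Z|$,
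\[
N(n,\ell,t)\ge\binom{2\ell}{\ell}\,|\cD_{t-\ell}(Z)|.
\]
Taking $t=\ell$ extends Corollary~\ref{cor:exact} to all $n\ge4\ell-2$. Since an alternating word of length $m$ attains $D(m,s)$ \cite{Calabi}, we also recover the bound of \cite[Proposition~5]{PGK}.
\end{remark}

\end{document}
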